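\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bT}{\mathbf T}

\title[Generic and $q$-pure $E_0$-semigroups]
{Generic $E_0$-semigroups and the subordinates of $q$-pure $E_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$E_0$-semigroups, $CP$-flows, $q$-pure, local cocycles, prime product systems}
\subjclass[2020]{Primary 46L55, 46L57}

\begin{document}

\begin{abstract}
An $E_0$-semigroup of $B(H)$ is called $q$-pure when its subordinates of norm
one form a chain. Jankowski, Markiewicz and Powers classified those induced by
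$CP$-flows over a finite dimensional space $K$. We study $q$-purity with no
restriction on dimension or type, and show that it is typical in the sense of
Baire category. A generic $E_0$-semigroup has only scalar local cocycles, and it
is prime and of type~III. A generic unital $CP$-flow over an infinite
dimensional $K$ is a $q$-pure $E_0$-semigroup of type~II$_0$ whose subordinates
of norm one form a continuous nest. We also give the complete list of ordered
semigroups that occur as the norm one subordinates of a $q$-pure
$E_0$-semigroup. In particular the chain never has gaps, as those authors
expected.
\end{abstract}

\maketitle
\begin{center} Introduction \end{center}

Let $H$ be a separable infinite dimensional Hilbert space. An $E_0$-semigroup is
a weakly continuous semigroup $\alpha=\{\alpha_t:t\ge0\}$ of unital
$*$-endomorphisms of $B(H)$. Arveson attached to $\alpha$ a product system of
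Hilbert spaces $E_{s+t}=E_s\otimes E_t$, which determines $\alpha$ up to cocycle
conjugacy \cite{Arv}. A unit for $\alpha$ is a strongly continuous semigroup of
isometries $S$ with $\alpha_t(A)S_t=S_tA$. If there is no unit, $\alpha$ is of
type~III. Otherwise $\alpha$ is spatial, and it is of type~II$_0$ if the unit is
unique up to scalars and is not unitary. Powers \cite{P2} described the spatial
$E_0$-semigroups by means of $CP$-flows. A $CP$-flow over $K$ is a semigroup of
completely positive maps of $B(K\otimes L^2(0,\infty))$ intertwined by
translation, and it is encoded by a $q$-weight map.

A local cocycle for $\alpha$ is a strongly continuous family of contractions
$C_t\in\alpha_t(B(H))'$ with $C_0=I$ and $C_{s+t}=C_s\alpha_s(C_t)$. The unitary
ones form the gauge group. The projection valued ones correspond to the nonzero
subsystems of the product system. The positive ones correspond to the
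subordinates $A\mapsto C_t\alpha_t(A)$ of $\alpha$ \cite{Bh,P2}. We write
$\Sigma(\alpha)$ for the ordered set of positive local cocycles of norm one. It
is a cocycle conjugacy invariant, and $\alpha$ is $q$-pure if it is totally
ordered.

Jankowski, Markiewicz and Powers \cite{JMP2} classified the $q$-pure
$E_0$-semigroups that come from a finite dimensional $K$, and asked what happens
in infinite dimensions. They expected, in particular, that the chain of
subordinates would still have no gaps. Local cocycles have been computed for
special families, notably type~I \cite{Arv,Bh} and $CP$-flows over $\mathbb C$
\cite{APP}; see also \cite{MP,T2,L2}. There are several constructions of
type~III \cite{P1,T1,IS,Fl}, but, as is remarked in \cite{MP}, little is known
even about gauge groups in that case. An $E_0$-semigroup is prime if its product
system is not a nontrivial tensor product. The prime examples known to us
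\cite{L1,MP,T2,JMP1,L2} are all spatial.

In this paper we show that $q$-purity is the rule. For a generic $\alpha$, the
only local cocycles of the tensor powers $\alpha^{\otimes k}$ are scalar
multiples of the permutations of the factors (Theorem~\ref{generic}). Such an
$\alpha$ is of type~III, $q$-pure and prime, and it has no proper subsystem and
no symmetry other than scalars. A generic unital $CP$-flow over an infinite
dimensional $K$ is a $q$-pure $E_0$-semigroup of type~II$_0$, and
$\Sigma(\alpha)$ is a continuous nest of projections (Theorem~\ref{flows}).

We also determine $\Sigma(\alpha)$ for all $q$-pure $\alpha$. It is a point, a
closed interval or a half open interval. Its multiplication is determined by the
closed subset formed by the projections (Theorem~\ref{structure}), and every
possibility occurs (Theorem~\ref{list}). The same construction shows that,
without $q$-purity, $\Sigma(\alpha)$ can be the cone of traces of any AF algebra
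(Theorem~\ref{AF}), and it identifies the finite lattices of subsystems as
exactly the distributive ones (Theorem~\ref{lattice}).

The main device is to replace each particle in a Fock space by a very short
packet of particles. This changes the CCR flow only slightly, but it destroys
most of its local cocycles, and a limit cannot have a local cocycle far from
those of the semigroup at the center of a small enough neighborhood. The scheme
is modeled on approximation by conjugation in ergodic theory \cite{AK}, and
Theorem~\ref{generic} is an analogue of Rudolph's minimal self-joinings
\cite{Ru}.

\section{Local cocycles}

All Hilbert spaces are separable, and $(f,g)$ is linear in $g$. We identify $H$
with $E_t\otimes H$ so that $\alpha_t(A)=I\otimes A$. A local cocycle then has
the form $C_t=c_t\otimes I$ with $c_{s+t}=c_s\otimes c_t$, and we always use the
lower case letter in this way. To gain compactness we restrict to dyadic times
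and drop continuity.

\begin{defn}
Let $\mathbb D=\{t_1,t_2,\dots\}$ be the positive dyadic rationals and let
$\{e_i\}$ be an orthonormal basis of $H$. Let $\cB$ be the space of all families
of contractions $\{C_t:t\in\mathbb D\}$, with the metric
\[
d(C,C')=\sum_{i,j,l}2^{-i-j-l}\,|(e_i,(C_{t_l}-C'_{t_l})e_j)|.
\]
We denote by $\Loc(\alpha)$ the set of $C\in\cB$ with $C_t\in\alpha_t(B(H))'$
and $C_{s+t}=C_s\alpha_s(C_t)$. A character is a function $\chi$ from
$\mathbb D$ to the closed unit disc with $\chi(s+t)=\chi(s)\chi(t)$.
\end{defn}

The space $\cB$ is compact, and convergence in it is weak convergence for each
$t$. The characters form a compact set, and $d(\chi C,\chi C')\le d(C,C')$. A
multiplicative function on $\mathbb D$ that vanishes somewhere vanishes
everywhere. The set $\Loc(\alpha)$ is closed under products and adjoints. If
$C\in\Loc(\alpha)$ is positive, then $\Loc(\alpha)$ contains the powers $C^z$
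for $\operatorname{Re}z\ge0$ (taken to be zero on the kernel) and the projections
\[
C^+=\lim_{s\to0+}C^s,\qquad C^-=\lim_{s\to\infty}C^s .
\]
The next lemma lets us regard $\Sigma(\alpha)$ as the set of positive elements
of $\Loc(\alpha)$ of norm one.

\begin{lem}\label{continuity}
Suppose $C\in\Loc(\alpha)$ is positive and not zero. Then
$\alpha_s(I-C_t)\to0$ strongly as $t\to0$, uniformly for $s$ in bounded sets,
and $C$ extends uniquely to a local cocycle.
\end{lem}

\begin{proof}
As $t$ decreases to $0$, the $C_t$ increase to an operator that commutes with
$\alpha_t(B(H))$ for every $t>0$. This operator is therefore a scalar
$c\in(0,1]$. From $C_{2t}=C_t\alpha_t(C_t)\le c^2$ we get $c=1$. The first
assertion is now Dini's theorem for the functions
$s\mapsto(f,\alpha_s(I-C_t)f)$. Since $0\le C_s-C_{s+t}\le\alpha_s(I-C_t)$, the
family is uniformly strongly continuous on bounded subsets of $\mathbb D$.
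Locality and the cocycle identity pass to its continuous extension.
\end{proof}

\begin{defn}
Let $\cM$ be the set of weakly continuous semigroups $\phi$ of unital normal
completely positive maps of $B(H)$. We say $\phi^n\to\phi$ if
$\|\rho\circ\phi^n_t-\rho\circ\phi_t\|\to0$ locally uniformly in $t$ for each
$\rho\in B(H)_*$. Let $\cM_*$ be the set of pairs $(\phi,S)$, where $S$ is a
strongly continuous semigroup of isometries with $\phi_t(A)S_t=S_tA$. For $S$ we
use locally uniform strong convergence. The subsets where $\phi$ is an
$E_0$-semigroup are denoted by $\cE$ and $\cE_*$. A property is generic if it
holds on a dense $G_\delta$ set.
\end{defn}

\begin{lem}\label{polish}
The spaces $\cM$ and $\cM_*$ are Polish, and $\cE$ and $\cE_*$ are $G_\delta$
subsets of them. For convergence in these spaces it suffices that
$\phi^n_t(A)\to\phi_t(A)$ and, for pairs, $S^n_t\to S_t$ weakly, for each $t$ and
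each $A$ of finite rank.
\end{lem}

\begin{proof}
Evaluation on countable dense sets embeds $\cM$ and $\cM_*$ as closed subsets of
countable products of the spaces $C([0,\infty),B(H)_*)$ and $C([0,\infty),H)$.
Fix a countable group of unitaries generating $B(H)$. By the multiplicative
domain theorem, $\phi\in\cE$ if and only if $\phi_t(U)$ is isometric for all $t$
and all $U$ in this group. This amounts to countably many conditions of the form
$\min_{t\le k}\|\phi_t(U)f\|>(1-1/k)\|f\|$. Each is open, because
$\|\phi_t(U)f\|$ is lower semicontinuous in $(\phi,t)$.

Normal states that converge to a normal state on the finite rank operators
converge in norm. Isometries that converge weakly to an isometry converge
strongly. Convergence for each $t$ gives convergence of resolvents, and the
Trotter--Kato theorem makes it locally uniform.
\end{proof}

Tensor products are continuous in this topology. If $\alpha^n\to\alpha$ in
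$\cE$, then $\alpha^n_t(A)\to\alpha_t(A)$ strongly for every $A$, because
$\|\alpha^n_t(A)f\|^2=(f,\alpha^n_t(A^*A)f)$.

\begin{lem}\label{conjugate}
Suppose $J_n:H\to H_n$ are contractions into infinite dimensional spaces and
$\|J_nf\|\to\|f\|$ for all $f$. Then there are unitaries $Z_n:H\to H_n$ with
$\|Z_nf-J_nf\|\to0$ for all $f$. For any such $Z_n$ and any contractions $X_n$
we have $Z_n^*X_nZ_n-J_n^*X_nJ_n\to0$ weakly. If $\sigma^n$ is an
$E_0$-semigroup of $B(H_n)$, $\phi\in\cM$, and
$J_n^*\sigma^n_t(J_nAJ_n^*)J_n\to\phi_t(A)$ weakly for all $t$ and all $A$ of
finite rank, then the semigroups $Z_n^*\sigma^n_t(Z_n\cdot Z_n^*)Z_n$ converge to
$\phi$.
\end{lem}

\begin{proof}
Choose finite rank projections $p_n$ increasing to $I$ so slowly that
$\|p_nJ_n^*J_np_n-p_n\|\to0$, and extend the partial isometry in the polar
decomposition of $J_np_n$ to a unitary $Z_n$. The second assertion is immediate.
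The third follows from it and Lemma~\ref{polish}, since
$\|Z_nAZ_n^*-J_nAJ_n^*\|\to0$ when $A$ has finite rank.
\end{proof}

\begin{lem}\label{limits}
Suppose $\alpha^n\to\alpha$ in $\cE$.
\begin{enumerate}[(i)]
\item If contractions $X_n\in\alpha^n_s(B(H))'$ and $Y_n\in B(H)$ converge
weakly to $X$ and $Y$, then $X\in\alpha_s(B(H))'$ and
$X_n\alpha^n_s(Y_n)\to X\alpha_s(Y)$ weakly.
\item Every limit point of a sequence $C^{(n)}\in\Loc(\alpha^n)$ lies in
$\Loc(\alpha)$.
\end{enumerate}
Consequently $\{\alpha:\Loc(\alpha)\subset\mathcal O\}$ is open for each open set
$\mathcal O\subset\cB$.
\end{lem}

\begin{proof}
The strong convergence of $\alpha^n_s(A)$ and its adjoint gives
$X\in\alpha_s(B(H))'$. If $p$ is a finite rank projection then $pY_np\to pYp$ in
norm, so
\[
\alpha^n_s(p)X_n\alpha^n_s(Y_n)\alpha^n_s(p)=X_n\alpha^n_s(pY_np)\to X\alpha_s(pYp)
\]
weakly. Thus any weak limit point $Z$ of $X_n\alpha^n_s(Y_n)$ satisfies
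$\alpha_s(p)Z\alpha_s(p)=X\alpha_s(pYp)$. Letting $p$ increase to $I$ proves (i),
and (ii) follows. The last sentence follows from (ii) and the compactness of
$\cB$.
\end{proof}

\begin{defn}
Suppose $y\mapsto\alpha^y$ is a continuous map of a Polish space $\mathcal Y$
into $\cE$. A set $\cS\subset\cB$ is attainable at $y$ if, for every open
$\mathcal O\supset\cS$, there are points $y'$ arbitrarily near $y$ with
$\Loc(\alpha^{y'})\subset\mathcal O$.
\end{defn}

The set $\Loc(\alpha^y)$ is trivially attainable at $y$. The point will be that
much smaller sets are attainable too.

\begin{lem}\label{baire}
\begin{enumerate}[(i)]
\item Suppose $y_n\to y$ and $\cS_n$ is attainable at $y_n$. If $\cS$ contains
all limit points of sequences $C^{(n)}\in\cS_n$, then $\cS$ is attainable at $y$.
\item Suppose $\mathcal C\subset\mathcal Y\times\cB\times\cB$ is closed. Suppose
that for a dense set of $y$ there is a set $\cS$ attainable at $y$ with
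$\{y\}\times\cS\times\cS\subset\mathcal C$. Then the points $y$ with
$\{y\}\times\Loc(\alpha^y)\times\Loc(\alpha^y)\subset\mathcal C$ form a dense
$G_\delta$ set.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), an open set containing $\cS$ contains $\cS_n$ for large $n$, by
compactness. For (ii), give the product the sum metric, and let $\mathcal V_n$
be the set of $y$ such that every point of
$\{y\}\times\Loc(\alpha^y)\times\Loc(\alpha^y)$ has distance less than $1/n$
from $\mathcal C$. This set is open by Lemma~\ref{limits}. It is dense, as one
sees by taking for $\mathcal O$ the $1/(3n)$-neighborhood of $\cS$. The set in
question is $\bigcap_n\mathcal V_n$.
\end{proof}

\section{$Q$-pure $E_0$-semigroups}

We begin by showing that there is never a gap between two subsystems. The idea
of fixing a parameter by the intermediate value theorem and then passing to a
weak limit comes from the proof of \cite[Theorem~2.2]{JMP2}. Finite dimension is
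needed there in order to compose limits, and Lemma~\ref{limits} takes its place.
The commuting projections in the proof are those used by Tsirelson \cite{T1} and
Liebscher \cite{L1}.

\begin{thm}\label{nogaps}
Suppose $P\le P'$ are projection valued local cocycles for an $E_0$-semigroup
$\alpha$, $\rho$ is a normal state, and $\rho(P_1)<v<\rho(P'_1)$. Then there is
a $C\in\Sigma(\alpha)$ with $P\le C\le P'$ and $\rho(C_1)=v$.
\end{thm}

\begin{proof}
Put $P(s,t)=\alpha_s(P_{t-s})$ for $s\le t$. These projections satisfy
$P(r,s)P(s,t)=P(r,t)$. Factoring over a common partition shows that they commute
with each other and with every $P'_t$. For $\epsilon>0$ let
\[
N_t=\int_0^t\big(I-P(s,s+\epsilon)\big)\,ds .
\]
Then $N_{s+t}=N_s+\alpha_s(N_t)$ and $N_t\in\alpha_{t+\epsilon}(B(H))'$, and the
kernel of $N_t$ is the range of $P_{t+\epsilon}$. As $c$ goes from $0$ to
$\infty$, the number $\rho(P'_1e^{-cN_1})$ goes continuously from $\rho(P'_1)$
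to $\rho(P_{1+\epsilon})<v$. Choose $c$ so that it equals $v$, and put
$D^\epsilon_t=e^{-cN_t}$. Thus
\[
D^\epsilon_{s+t}=D^\epsilon_s\alpha_s(D^\epsilon_t),\qquad
P_{t+\epsilon}\le D^\epsilon_t\le I .
\]

Let $D$ be a limit of $D^\epsilon$ in $\cB$ along a sequence $\epsilon\to0$. For
$\epsilon<s$ the two relations above give
\[
0\le D^\epsilon_{s-\epsilon}-D^\epsilon_s\le\alpha_{s-\epsilon}(I-P_{2\epsilon}),
\]
and the right side tends strongly to $0$ by Lemma~\ref{continuity}. In taking
limits we may therefore replace $D^\epsilon_s$ by $D^\epsilon_{s-\epsilon}$,
which lies in $\alpha_s(B(H))'$. Lemma~\ref{limits}(i) now gives
$D\in\Loc(\alpha)$. Moreover $P\le D\le I$, the operators $D_t$ and $P'_t$
commute, and $\rho(P'_1D_1)=v$. So $C=P'D$ is as required.
\end{proof}

The following semigroups are familiar from the work of Mostert and Shields
\cite{MS}.

\begin{defn}
Suppose $F\subset[0,1]$ is closed and contains $0$ and $1$. We denote by
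$\Sigma_F$ the ordered set $[0,1]$ with the product
\[
r*r'=a+\frac{(r-a)(r'-a)}{b-a}
\]
when $r$ and $r'$ lie in the same component $(a,b)$ of $[0,1]\setminus F$, and
$r*r'=\min(r,r')$ otherwise.
\end{defn}

The set of idempotents of $\Sigma_F$ is $F$. Two of these ordered semigroups are
isomorphic exactly when an increasing homeomorphism of $[0,1]$ carries one closed
set onto the other.

\begin{thm}\label{structure}
Suppose $\alpha$ is a $q$-pure $E_0$-semigroup. Then $\Sigma(\alpha)$ is a
commutative semigroup. Either it equals $\{I\}$, or it is isomorphic as an
ordered semigroup to $\Sigma_F$ or to $\Sigma_F\setminus\{0\}$ for some $F$. If
$\alpha$ is spatial and does not consist of automorphisms, then
$\Sigma(\alpha)\cong\Sigma_F$ for some $F$.
\end{thm}

\begin{proof}
Fix a faithful normal state $\rho$ and put $\nu(C)=\rho(C_1)$. If $C\le C'$ and
$\nu(C)=\nu(C')$ then $c_1=c'_1$. Positive tensor roots are unique, so $C=C'$.
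Hence $\nu$ is strictly increasing on the chain $\Sigma(\alpha)$.

Suppose $C\in\Sigma(\alpha)$ is not a projection. The powers $C^s$, $s>0$, are
distinct elements of $\Sigma(\alpha)$, and $\nu$ maps them onto the interval
$(\nu(C^-),\nu(C^+))$. They are therefore all the elements with values in that
interval. Here $C^+\in\Sigma(\alpha)$, and $C^-$ is zero or lies in
$\Sigma(\alpha)$. Applying Theorem~\ref{nogaps} to $C^+\le I$, we see that the
range of $\nu$ contains $[\nu(C),1]$ for every $C\in\Sigma(\alpha)$, projection
or not.

The range is thus $\{1\}$, $[v,1]$ or $(v,1]$. In the last two cases rescale so
that $v=0$, and let $F$ consist of $0$ and the images of the projections. A
least element, if there is one, is a projection because $C^2\le C$. By the
previous paragraph $F$ is closed, and each component $(a,b)$ of its complement
consists of the powers of one cocycle $C$. Reparametrize that component by
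$C^s\mapsto a+(b-a)e^{-s}$. If $C\le C'$ do not lie in one component, there is a
projection $Q$ with $C\le Q\le C'$, and then $CC'=C'C=C$. This is the product of
$\Sigma_F$.

Finally, if $S$ is a unit then $S_tS_t^*$ is a minimal projection of
$\alpha_t(B(H))'$. So $SS^*$ is the least element of the chain. It equals $I$
only when $\alpha$ consists of automorphisms.
\end{proof}

Suppose $\omega$ is a unital $q$-pure $q$-weight map of index zero over any
separable $K$, and $\alpha$ is the induced $E_0$-semigroup. The $q$-subordinates
of $\omega$ are order isomorphic to $\Sigma(\alpha)$
\cite[Lemma~2 and Theorem~4]{JMP1}, so they are ordered like a closed interval.
For such maps this confirms the absence of gaps, which is proved in
\cite[Theorem~2.2]{JMP2} for finite dimensional $K$ and is expected there in
general. We do not consider the assertion about ranges in that theorem.

\section{CCR flows and substitutions}

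For $0<t\le\infty$ let $\Delta_m(t)=\{0<s_1<\dots<s_m<t\}$. We use the Fock space
in the form
\[
\cF_t(K)=\mathbb C\Omega\oplus\bigoplus_{m\ge1}L^2(\Delta_m(t),K^{\otimes m}).
\]
Concatenation gives $\cF_s(K)\otimes\cF_t(K)=\cF_{s+t}(K)$. The CCR flow is the
$E_0$-semigroup $\sigma_t(A)=I\otimes A$ of $B(\cF_\infty(K))$, and its vacuum
unit is $\xi\mapsto\Omega\otimes\xi$. A contraction $T$ of $K$ gives a local
cocycle $\Gamma_t(T)=\bigoplus_mT^{\otimes m}$. The exponential vector $e(f)$ has
components $f(s_1)\otimes\dots\otimes f(s_m)$. We write $e_t(b)$ when $f$ is the
constant $b$ on $(0,t)$. Products of these vectors over dyadic partitions are
total.

For continuous cocycles the next lemma is due to Bhat \cite{Bh}. We include the
proof because we need it at dyadic times.

\begin{lem}\label{data}
Suppose $C\in\Loc(\sigma)$ is not zero. Then there are a nonzero character
$\chi$, vectors $x,y\in K$ and a contraction $T$ such that
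\[
c_te_t(b)=\chi(t)e^{t(y,b)}e_t(x+Tb)\qquad(b\in K).
\]
These data determine $C$, and $\|x\|^2,\|y\|^2\le-2\log|\chi(1)|$.
\end{lem}

\begin{proof}
Let $v_t\in\cF_t(K)$, $t\in\mathbb D$, be a nonzero family with
$v_{s+t}=v_s\otimes v_t$. The function $(\Omega,v_t)$ is multiplicative. If it
vanished, $v_t$ would have no component with fewer than $2^n$ particles for any
$n$, which is impossible. Divide $v_t$ by it. The one particle component then has
period $t/2^n$ for every $n$, so it is a constant $a$, independent of $t$. The
$m$ particle component equals $a^{\otimes m}$ on configurations separated by a
dyadic partition, hence almost everywhere. So the $v_t$ are multiples of the
$e_t(a)$.

Apply this to $c_te_t(b)$ and $c_t^*e_t(a)$. By totality one of the families
$c_te_t(b)$ is nonzero. No two exponential vectors are orthogonal, so every
$c_t^*e_t(a)$ is nonzero, and then so is every $c_te_t(b)$. Write
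$c_te_t(b)=\chi_b(t)e_t(\tau b)$ and
$c_t^*e_t(a)=\overline{\chi'_a(t)}e_t(\tau'a)$. Then
\[
\chi_b(t)e^{t(a,\tau b)}=\chi'_a(t)e^{t(\tau'a,b)} .
\]
Put $\chi=\chi_0=\chi'_0$, $x=\tau0$ and $y=\tau'0$. The cases $a=0$ and $b=0$
give $\chi_b(t)=\chi(t)e^{t(y,b)}$ and $\chi'_a(t)=\chi(t)e^{t(a,x)}$. Hence
$(a,\tau b-x)=(\tau'a-y,b)$, so $Tb=\tau b-x$ is linear. Since $c_1$ is a
contraction,
\[
2\log|\chi(1)|+2\operatorname{Re}(y,b)+\|x+Tb\|^2\le\|b\|^2 .
\]
Scaling $b$ gives $\|T\|\le1$, and $b=0$ gives the bound on $x$. The bound on $y$
comes from $C^*$.
\end{proof}

Let $\partial_y$ be the annihilation operator of the constant function $y$ on
$(0,1)$. It pairs one particle with $y$ and integrates over the position of that
particle. Expanding the exponential vectors of step functions in powers, we find
that for $\xi,\eta\in\cF_1(K)$ with finitely many particles
\begin{equation}\label{normal}
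(\xi,c_1\eta)=\chi(1)\big(e^{\partial_x}\xi,\Gamma_1(T)e^{\partial_y}\eta\big).
\end{equation}
In particular, if $\hat v\in\cF_1(K)$ is the one particle vector with constant
value $v$, the data can be read from
\begin{equation}\label{read}
\begin{gathered}
(\Omega,c_t\Omega)=\chi(t),\qquad(\hat v,c_1\Omega)=\chi(1)(v,x),\qquad
(\Omega,c_1\hat v)=\chi(1)(y,v),\\
(\hat u,c_1\hat v)=\chi(1)\big((u,Tv)+(u,x)(y,v)\big).
\end{gathered}
\end{equation}

\begin{defn}
A model over $K\ne0$ is an element $\beta\in\cE$ together with a unitary
$H\to\cF_\infty(K)$ that conjugates it to the CCR flow. We denote the transported
vacuum unit by $S^\beta$ and the transported cocycles $\Gamma(T)$ by
$\Gamma^\beta(T)$.

A substitution from $K$ to a finite dimensional space $K'$ is an isometry
\[
V:K\to K'\otimes\big(\cF_1(K')\ominus\mathbb C\Omega\big)
=\bigoplus_{m\ge2}K'^{\otimes m}\otimes L^2(\Delta_{m-1}(1)).
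\]
For a contraction $T$ of $K'$ we put $\Phi_V(T)=V^*(T\otimes\Gamma_1(T))V$.
\end{defn}

The $k$th tensor power of a model over $K$ is a model over the direct sum $K^k$,
acting on $H^{\otimes k}$. By a generating function we mean a series
$g(z)=\sum_{m\ge2}w_mz^m$ with $w_m\ge0$ and $g(1)=1$. For any $K$ and $g$ there
is a substitution from $K$ to $\mathbb C$ with
\begin{equation}\label{scalar}
\Phi_V(z)=g(z)I .
\end{equation}
Indeed, take $V=\bigoplus_m\sqrt{w_m}\,V_m$, where the
$V_m:K\to L^2(\Delta_{m-1}(1))$ are any isometries.

The next theorem is the basis of all that follows. In the limit the data $x$ and
$y$ disappear, and $T$ is replaced by $\Phi_V(T)$.

\begin{thm}\label{substitution}
Suppose $\beta$ is a model over $K$ and $V$ is a substitution from $K$ to $K'$.
Then there are models $\beta^n$ over $K'$ with
$(\beta^n,S^{\beta^n})\to(\beta,S^\beta)$ and with the following property for
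every $k\ge1$. Suppose $C^{(n)}\in\Loc((\beta^n)^{\otimes k})$ has data
$(\chi_n,x_n,y_n,T_n)$, and along a subsequence $\chi_n\to\chi$ and
$T_n\to T=[T_{ij}]_{i,j=1}^k$. Then along that subsequence
\[
C^{(n)}\to\chi\,\Gamma^{\beta^{\otimes k}}\big([\Phi_V(T_{ij})]\big).
\]
\end{thm}

\begin{proof}
Identify $H$ with $\cF_\infty(K)$ and let $\ell=1/(n+1)$. Rescaling time
identifies $\cF_1(K')$ with $\cF_\ell(K')$, compatibly with $\Gamma$. So we may
view $Vv$ as a packet, consisting of a first particle followed by at least one
more within distance $\ell$.

For $0<t\le\infty$ let $Q_t$ project $\cF_t(K)$ onto the vacuum and the
configurations with $s_i+\ell<s_{i+1}$ for $i<m$ and $s_m+\ell<t$. Define
$J_t:\cF_t(K)\to\cF_t(K')$ to be zero on the kernel of $Q_t$. On the range of
$Q_t$ it applies $V$ to each particle and places the resulting packet in
$[s_i,s_i+\ell)$. The $s_i$ can be recovered from the new configuration, since
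$s_1$ is its first point and $s_{i+1}$ is its first point after $s_i+\ell$. Hence
\[
J_t^*J_t=Q_t,\qquad J_\infty(Q_t\otimes Q_\infty)=J_t\otimes J_\infty .
\]
As $n\to\infty$ each $Q_t$ tends strongly to $I$. So for any contractions $X$ and
$Y$, which may depend on $n$,
\begin{equation}\label{split}
J_\infty^*(X\otimes Y)J_\infty-J_t^*XJ_t\otimes J_\infty^*YJ_\infty\to0
\qquad\text{weakly.}
\end{equation}
Take $X=I$ and $Y=J_\infty AJ_\infty^*$, and note that $J_\infty$ intertwines the
vacuum units. Lemma~\ref{conjugate} then gives models $\beta^n$ with
$(\beta^n,S^{\beta^n})\to(\beta,S^\beta)$.

Now fix $k$ and write $J_t$ for $J_t^{\otimes k}$, which also satisfies
\eqref{split}. It suffices to identify an arbitrary limit point $C$ of the given
subsequence, so assume $C^{(n)}\to C$. We have $C\in\Loc(\beta^{\otimes k})$ by
Lemma~\ref{limits}, and $J_t^*c^{(n)}_tJ_t\to c_t$ weakly by \eqref{split} with
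$Y=I$. In particular $(\Omega,c_t\Omega)=\chi(t)$. If $\chi=0$ then $C=0$ by
Lemma~\ref{data}. Otherwise that lemma shows that $x_n$ and $y_n$ are bounded.

For $w\in K'^k\otimes(\cF_1(K'^k)\ominus\mathbb C\Omega)$ let
$\xi_n(w)\in\cF_1(K'^k)$ consist of the single packet $w$, whose first point
ranges over $(0,1-\ell)$ with amplitude one. Then
\[
(\xi_n(w),\Gamma_1(T_n)\xi_n(w'))=(1-\ell)\big(w,(T_n\otimes\Gamma_1(T_n))w'\big).
\]
Suppose $\eta$ has $m\ge2$ particles and is supported on configurations of
diameter at most $\ell$. Once $m-1$ particles are fixed, the remaining one is
confined to an interval of length $2\ell$. The Schwarz inequality gives
\[
\|\partial_y\eta\|^2\le2m\ell\,\|y\|^2\|\eta\|^2 .
\]
The operators $\partial_{x_n}$ and $\partial_{y_n}$ are uniformly bounded on
vectors with at most $m$ particles. So if $w$ has finitely many particles, then
$(e^{\partial_{x_n}}-I)\xi_n(w)\to0$ and $(e^{\partial_{y_n}}-I)\xi_n(w)\to0$. By
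\eqref{normal},
\begin{gather*}
(\xi_n(w),c^{(n)}_1\Omega)\to0,\qquad(\Omega,c^{(n)}_1\xi_n(w))\to0,\\
(\xi_n(w),c^{(n)}_1\xi_n(w'))\to\chi(1)\big(w,(T\otimes\Gamma_1(T))w'\big).
\end{gather*}
Since $\xi_n$ and $c^{(n)}_1$ are contractions, these limits hold for all $w$ and
$w'$.

Finally $J_1\hat v=\xi_n(\tilde Vv)$, where $\tilde V$ is the substitution from
$K^k$ to $K'^k$ that acts as $V$ from the $i$th copy of $K$ to the $i$th copy of
$K'$. We have $\Phi_{\tilde V}(T)=[\Phi_V(T_{ij})]$. By \eqref{read} the data of
$C$ are $(\chi,0,0,[\Phi_V(T_{ij})])$.
\end{proof}

\section{The generic case}

We first approximate an arbitrary semigroup by models. We use Hille's exponential
formula and the usual dilation of a bounded Lindblad generator.

\begin{lem}\label{dense}
\begin{enumerate}[(i)]
\item Suppose $\phi\in\cM$. Then there are models $\gamma^n\to\phi$ such that
every limit point of a sequence $\Gamma^{\gamma^n}(z_nI)$, $|z_n|\le1$, has the
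form $\chi I$.
\item Suppose $(\phi,S)\in\cM_*$. Then there are models with
$(\gamma^n,S^{\gamma^n})\to(\phi,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\phi_{1/n}(A)=W^*(I\otimes A)W$ with an isometry $W:H\to N\otimes H$. For
a vector $v\in N$, to be chosen below, put
\[
L=\sqrt n\,(W-v\otimes I),\qquad
G=n(v\otimes I)^*W-\tfrac n2(1+\|v\|^2)I,
\]
and $\mathcal L_z(A)=G^*A+AG+zL^*(I\otimes A)L$. Multiplying out gives
$\mathcal L_1(A)=n(\phi_{1/n}(A)-A)$. Define $W_t:H\to\cF_t(N)\otimes H$ by
\[
(W_tf)(s_1,\dots,s_m)=e^{(t-s_m)G}L\cdots e^{(s_2-s_1)G}Le^{s_1G}f,
\]
where each operator acts on the last factor $H$ and the vacuum component is
$e^{tG}f$. Then $W_{s+t}=(I\otimes W_t)W_s$, and the Dyson series gives
$W_t^*(\Gamma_t(zI)\otimes A)W_t=e^{t\mathcal L_z}(A)$. In particular $W_t$ is an
isometry.

Let $K=N\oplus H$. Inside $\cF_\infty(K)$, the configurations whose last particle
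is in $H$ and whose other particles are in $N$ form the space
$\int^\oplus\cF_r(N)\otimes H\,dr$, where $r$ is the last position. Define an
isometry $J:H\to\cF_\infty(K)$ by
\[
Jf=\int^\oplus n^{-1/2}e^{-r/2n}\,W_rf\,dr .
\]
The part with $r>t$ equals $e^{-t/2n}(I\otimes J)W_tf$, so
$\|J-(I\otimes J)W_t\|\to0$ as $n\to\infty$. Hence, up to errors tending to zero
in norm,
\[
J^*\sigma_t(JAJ^*)J\approx e^{t\mathcal L_1}(A),\qquad
J^*(\Gamma_t(zI)\otimes I)J\approx e^{t\mathcal L_z}(I),\qquad
J^*S^\sigma_tJ\approx e^{tG^*},
\]
uniformly for $|z|\le1$. By the law of large numbers,
\[
e^{t\mathcal L_1}(A)=e^{-nt}\sum_m\frac{(nt)^m}{m!}\,\phi_{m/n}(A)\to\phi_t(A)
\]
weakly. So Lemma~\ref{conjugate} gives models $\gamma^n\to\phi$.

For (i) take $v=0$. Then $e^{t\mathcal L_z}(I)=e^{nt(z-1)}I$, which is a
character. For (ii), the isometry $WS_{1/n}$ compresses $I\otimes A$ to $A$ for
every $A$, so it equals $v\otimes I$ for a unit vector $v$. With this $v$ we have
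$G^*=n(S_{1/n}-I)$, and $e^{tG^*}\to S_t$ by the law of large numbers again.
\end{proof}

For a permutation $\pi$ of $k$ letters, let $U_\pi$ permute the factors of
$H^{\otimes k}$. Then $\Pi^\pi_t=U_\pi\alpha_t^{\otimes k}(U_\pi^*)$ is the local
cocycle of $\alpha^{\otimes k}$ that permutes the factors of $E_t^{\otimes k}$.
It and its adjoint depend strongly continuously on $\alpha\in\cE$.

\begin{thm}\label{generic}
A generic element of $\cM$, and likewise of $\cE$, is an $E_0$-semigroup $\alpha$
such that for every $k\ge1$
\[
\Loc(\alpha^{\otimes k})=\{\chi\Pi^\pi:\chi\text{ a character},\
\pi\text{ a permutation}\}.
\]
In particular its only local cocycles are the scalars $e^{\lambda t}I$, so it is
$q$-pure. Furthermore, a generic $\alpha$ is prime and of type~III.
\end{thm}

\begin{proof}
By Lemmas \ref{polish} and \ref{dense}, $\cE$ is a dense $G_\delta$ subset of
$\cM$, so we work in $\cE$. Fix $k$ and consider attainability for the map
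$\alpha\mapsto\alpha^{\otimes k}$.

Let $\gamma$ be a model. Apply Theorem~\ref{substitution} to the substitution
\eqref{scalar} with $g(z)=z^m$. By Lemma~\ref{baire}(i), the set of cocycles
$\chi\Gamma^{\gamma^{\otimes k}}([T_{ij}^mI])$, where $T$ is a contractive
$k\times k$ matrix, is attainable at $\gamma$. Now let $m\to\infty$, with $T$
depending on $m$. If $T_{ij}^m$ has a nonzero limit then $|T_{ij}|\to1$, so the
other entries in that row and column tend to zero. Every limit of the matrices
$[T_{ij}^m]$ is therefore a permutation matrix times a diagonal matrix. By
Lemma~\ref{baire}(i) again, the set of cocycles
\[
\chi\,\Pi^\pi\big(\Gamma^\gamma(z_1I)\otimes\dots\otimes\Gamma^\gamma(z_kI)\big),
\qquad|z_i|\le1,
\]
is attainable at $\gamma$.

Given any $\alpha\in\cE$, let $\gamma$ run through the models of
Lemma~\ref{dense}(i). A third use of Lemma~\ref{baire}(i) shows that
$\{\chi\Pi^\pi\}$ is attainable at $\alpha$. The triples
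$(\alpha,\chi\Pi^\pi,\chi'\Pi^{\pi'})$ form a closed set. So
Lemma~\ref{baire}(ii) gives the displayed equality for generic $\alpha$, and we
intersect over $k$.

Fix a rank one projection $p$. The set of $\alpha$ for which $\alpha_1(p)$ has
rank at least two is open and contains the models. So a generic $\alpha$ does not
consist of automorphisms. If it had a unit $S$, then $SS^*$ would be a local
cocycle that is not scalar. Hence it is of type~III.

Finally suppose $E\cong E'\otimes E''$. Exchanging the two copies of $E'_t$ in
$E_t\otimes E_t$ gives an element of $\Loc(\alpha\otimes\alpha)$. If this element
is scalar then $\dim E'_t=1$. If it is a multiple of the full exchange then
$\dim E''_t=1$. Hence $\alpha$ is prime.
\end{proof}

By Theorem~\ref{nogaps}, a spatial $E_0$-semigroup that does not consist of
automorphisms has a continuum of subordinates between $SS^*$ and $I$. We now show
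that generically it has nothing more than one such chain. The unital $CP$-flows
over $K$ form a closed subset of $\cM$, where $H=K\otimes L^2(0,\infty)$.

\begin{thm}\label{flows}
Suppose $K$ is infinite dimensional. Then a generic unital $CP$-flow over $K$ is a
$q$-pure $E_0$-semigroup $\alpha$ of type~II$_0$ with
$\Sigma(\alpha)\cong\Sigma_{[0,1]}$. Every local cocycle of $\alpha$ has the form
$e^{\lambda t}P_t$ with $P\in\Sigma(\alpha)$ projection valued. The same holds for
a generic pair in $\cM_*$.
\end{thm}

\begin{proof}
We begin in $\cE_*$, which is a dense $G_\delta$ subset of $\cM_*$ by
Lemma~\ref{dense}. Let $\mathcal C$ be the set of triples
$((\alpha,S),\chi D,\chi'D')$, where $\chi,\chi'$ are characters and $D,D'\in\cB$
are positive and comparable with $D_tS_t=D'_tS_t=S_t$. It is closed by
compactness.

Let $\gamma$ be a model, and consider the generating functions
$g_m(z)=z(1-(1-z)^{1/m})$. If $|z_m|\le1$ then
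$(1-z_m)^{1/m}-|1-z_m|^{1/m}\to0$. So every limit point of $(1-z_m)^{1/m}$ lies in
$[0,1]$, and it can be less than $1$ only if $z_m\to1$ along the subsequence.
Hence every limit point of $g_m(z_m)$ lies in $[0,1]$. By
Theorem~\ref{substitution} and two uses of Lemma~\ref{baire}(i), the set
$\{\chi\Gamma^\gamma(pI):0\le p\le1\}$ is attainable at $(\gamma,S^\gamma)$. Pairs
from this set give points of $\mathcal C$. Call $(\alpha,S)\in\cE_*$ good if
$\{(\alpha,S)\}\times\Loc(\alpha)\times\Loc(\alpha)\subset\mathcal C$. By
Lemma~\ref{baire}(ii) the good pairs form a dense $G_\delta$ set, and this set is
invariant under conjugation.

Suppose $(\alpha,S)$ is good and $S$ is not unitary. If $C=\chi D$ is positive of
norm one then $\chi=1$. So $\Sigma(\alpha)$ is a chain and its elements fix $S$.
Applying this to $S'S'^*$ for another unit $S'$, we see that $\alpha$ is of
type~II$_0$. For $C\in\Sigma(\alpha)$ and real $s$, the cocycle $C^{1+is}$ also
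fixes $S$, so its character is $1$ and it is positive. This forces $C$ to be a
projection. By Theorem~\ref{structure} and Lemma~\ref{continuity}, $\alpha$ has
all the stated properties.

Next we show that generically $S$ is pure, meaning $S_t^*\to0$ strongly as
$t\to\infty$. For $(\phi,S)\in\cM_*$ and a finite rank projection $p$,
\[
\|(I-p)S_t^*f\|^2=\|S_t^*\phi_t(I-p)f\|^2\le(f,\phi_t(I-p)f).
\]
It follows that $S_t^*f$ is a norm continuous function on $\cM_*$, so purity is a
$G_\delta$ condition. It is dense, because the units
$\xi\mapsto e^{-t\|a\|^2/2}e_t(a)\otimes\xi$ of a CCR flow are pure for $a\ne0$
and tend to the vacuum unit as $a\to0$. This proves the last sentence of the
theorem.

It remains to show that the good $CP$-flows over $K$ are dense. Let $\phi$ be a
unital $CP$-flow and let $S$ be translation. Choose good pairs
$(\alpha^n,S^n)\to(\phi,S)$ with $S^n$ pure. Each $S^n$ is equivalent to
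translation on some $K_n\otimes L^2(0,\infty)$. On the kernel of $S_1^{n*}$ the
commutant of $\{S^n_tS^{n*}_t:t\le1\}$ is $B(K_n)\otimes L^\infty(0,1)$. It
contains the restriction of $\alpha^n_1(B(H))$, so $K_n$ is infinite dimensional.

The cogenerators $u_n=I-2\int_0^\infty e^{-t}S^n_t\,dt$ are thus unilateral shifts
of infinite multiplicity. They converge strongly, together with their adjoints,
to the cogenerator $u$ of $S$. So $I-u_nu_n^*\to I-uu^*$ strongly, and
Lemma~\ref{conjugate} gives unitaries $z_n:\ker u^*\to\ker u_n^*$ with
$z_nf\to f$. Put $Z_nu^jf=u_n^jz_nf$ for $f\in\ker u^*$ and $j\ge0$. These
unitaries tend strongly to $I$, and $Z_n^*S^n_tZ_n=S_t$. Conjugating $\alpha^n$ by
$Z_n$ gives good $CP$-flows over $K$ that converge to $\phi$.
\end{proof}

\section{Sequences of substitutions}

We now apply infinitely many substitutions and compute all the local cocycles of
the limit. Suppose $K_0,K_1,\dots$ are nonzero and finite dimensional, and $V_k$
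is a substitution from $K_{k-1}$ to $K_k$. Write $\Phi_k=\Phi_{V_k}$ and
$\Phi_{jk}=\Phi_{j+1}\circ\dots\circ\Phi_k$, with $\Phi_{kk}$ the identity. Let
$\mathcal T$ be the set of sequences $\bT=(T_k)$ of contractions $T_k\in B(K_k)$
with $T_{k-1}=\Phi_k(T_k)$.

\begin{thm}\label{inverse}
In this situation there are an $E_0$-semigroup $\alpha$ of type~II$_0$ with unit
$S$ and a one to one map $\bT\mapsto C^{[\bT]}$ of $\mathcal T$ into
$\Loc(\alpha)$ with the following properties.
\begin{enumerate}[(i)]
\item $C^{[\bT]}_tS_t=S_t$, and every element of $\Loc(\alpha)$ has the form
$\chi C^{[\bT]}$.
\item $0\le C^{[\bT]}\le C^{[\bT']}$ if and only if $0\le T_k\le T'_k$ for all
$k$. Hence $\Sigma(\alpha)$ corresponds to the positive sequences in
$\mathcal T$.
\item $C^{[\bT]}C^{[\bT']}=C^{[\mathbf R]}$, where
$R_j=\lim_k\Phi_{jk}(T_kT'_k)$, and similarly for more factors.
\end{enumerate}
Furthermore, if $\gamma$ is a given type~III semigroup as in
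Theorem~\ref{generic}, we can arrange that $\gamma\otimes\alpha$ is of type~III
and $\Loc(\gamma\otimes\alpha)=I\otimes\Loc(\alpha)$.
\end{thm}

\begin{proof}
Fix a complete metric on $\cE_*$. We construct models $\beta^k$ over $K_k$,
decreasing closed balls $\mathcal U_k$ with center $(\beta^k,S^{\beta^k})$ and
radius at most $2^{-k}$, and numbers $\eta_k>0$ with $\eta_k\le\eta_{k-1}/2$. Start
with any $\beta^0$. Write $\Gamma^k$ for $\Gamma^{\beta^k}$. Let
$\iota_k:K_k\to H$ be the isometry $v\mapsto\hat v\otimes\Omega$ of the model
$\beta^k$, so that $\iota_k^*\Gamma^k_1(T)\iota_k=T$.

Given $\beta^k$ and $\mathcal U_k$, use compactness to choose $\eta_k$ so that
$C\in\cB$ and $d(C,\Gamma^k(T))\le2\eta_k$ imply, for $i,j\le k$ and
$t\in\{t_1,\dots,t_k\}$,
\begin{align}
\|\Phi_{jk}(\iota_k^*C_1\iota_k)-\Phi_{jk}(T)\|&<1/(k+1),\label{recover}\\
|(\Gamma^k_t(T)e_i,(C_t-\Gamma^k_t(T))e_i)|&<1/(k+1).\label{strong}
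\end{align}
By Theorem~\ref{substitution} and compactness there is a model $\beta^{k+1}$,
whose pair lies in the interior of $\mathcal U_k$, such that
\begin{gather}
d\big(\Gamma^{k+1}(T),\Gamma^k(\Phi_{k+1}(T))\big)\le\eta_k
\quad\text{for all contractions }T,\label{step}\\
\text{each element of $\Loc(\beta^{k+1})$ has distance less than $\eta_k$ from
some $\chi\Gamma^k(T)$.}\label{near}
\end{gather}
By Lemma~\ref{limits} we can choose $\mathcal U_{k+1}$ so that \eqref{near} holds
for every semigroup in it. Let $(\alpha,S)$ be the common point of the balls.

From \eqref{step} we get
$d(\Gamma^k(T),\Gamma^j(\Phi_{jk}(T)))\le2\eta_j$ for $j\le k$. So for
$\bT\in\mathcal T$ the limit $C^{[\bT]}=\lim_k\Gamma^k(T_k)$ exists, and
$d(C^{[\bT]},\Gamma^k(T_k))\le2\eta_k$. It lies in $\Loc(\alpha)$ by
Lemma~\ref{limits}, and it fixes $S$. The same estimate gives the following fact.
\begin{itemize}
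\item[$(*)$] If $X_k\in B(K_k)$ are contractions, and along a subsequence
$\Phi_{jk}(X_k)\to R_j$ for every $j$, then $\mathbf R\in\mathcal T$ and
$\Gamma^k(X_k)\to C^{[\mathbf R]}$ along that subsequence.
\end{itemize}
Every sequence has such a subsequence, so \eqref{near} and $(*)$ prove (i).

By \eqref{recover} we have $T_j=\lim_k\Phi_{jk}(\iota_k^*C^{[\bT]}_1\iota_k)$.
Thus the map is one to one. Since $\Gamma^k$ and $\Phi_{jk}$ preserve positivity
and the order of positive contractions, (ii) follows. By \eqref{strong} we have
$\|\Gamma^k_t(T_k)e_i\|\to\|C^{[\bT]}_te_i\|$, so the convergence to $C^{[\bT]}$
is strong. Hence $\Gamma^k(T_kT'_k)\to C^{[\bT]}C^{[\bT']}$, and $(*)$ gives
(iii).

The constant sequences $0$ and $I$ give different cocycles fixing $S$, so $S$ is
not unitary. If $S'$ is a unit, then (i) applied to $S'S^*$ shows that $S'$ is a
multiple of $S$. So $\alpha$ is of type~II$_0$.

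For the last assertion, let $\beta$ be any model and
$C\in\Loc(\gamma\otimes\beta)$. Slice $c_t$ in the Fock factor between the
normalized vectors $e_t(a)$ and $e_t(b)$. The result is an element of
$\Loc(\gamma)$, hence scalar. By multiplicativity and totality all slices are
scalar, so $C\in I\otimes\cB$. By Lemma~\ref{limits} we may shrink each
$\mathcal U_k$ so that $\Loc(\gamma\otimes\alpha)$ lies within $2^{-k}$ of the
closed set $I\otimes\cB$. Then
$\Loc(\gamma\otimes\alpha)=I\otimes\Loc(\alpha)$. None of these cocycles has rank
one on the product system, so $\gamma\otimes\alpha$ has no unit.
\end{proof}

Before returning to $q$-pure semigroups we record two consequences. By a trace on
an AF algebra $\mathfrak A$ we mean an additive map
$K_0(\mathfrak A)^+\to[0,\infty]$ that sends $0$ to $0$.

\begin{thm}\label{AF}
Suppose $\mathfrak A$ is a nonzero separable AF algebra. Then there are
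$E_0$-semigroups $\alpha$ of type~II$_0$ and of type~III for which
$\Sigma(\alpha)$ is isomorphic to the cone of traces of $\mathfrak A$. The
isomorphism reverses order and takes products to sums, and the projections
correspond to the closed ideals.
\end{thm}

\begin{proof}
Write $\mathfrak A$ as the closed union of finite dimensional algebras with $n_k$
summands and multiplicity matrices $a_k(i,j)$. A trace is a sequence
$\tau_k\in[0,\infty]^{n_k}$ with $\tau_{k-1}(i)=\sum_ja_k(i,j)\tau_k(j)$. Let
$K_k=\mathbb C^{n_k}$. Let $V_k$ send the $i$th basis vector to
$w_i\otimes\zeta_i$. Here $w_i$ is a tensor product of basis vectors in which the
$j$th occurs $2a_k(i,j)$ times, so its length $m_i$ is at least $2$. The
$\zeta_i\in L^2(\Delta_{m_i-1}(1))$ are unit vectors, chosen orthogonal whenever
the lengths agree. Then $\Phi_k(T)$ is diagonal with entries
$\prod_jT_{jj}^{2a_k(i,j)}$.

The positive elements of $\mathcal T$ are therefore the diagonal sequences
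$T_k=\exp(-2^{-k}\tau_k)$, where $\tau$ is a trace. Since $\Phi_k$ is
multiplicative on diagonal matrices, Theorem~\ref{inverse} gives the isomorphism.
Projections correspond to traces with values in $\{0,\infty\}$, and these
correspond to ideals.
\end{proof}

Every metrizable Choquet simplex is the tracial state space of a simple unital AF
algebra \cite{Bl}. So a type~II$_0$ product system can have no subsystem strictly
between its unit and itself, and still be very far from $q$-pure.

\begin{thm}\label{lattice}
A finite nonempty ordered set is isomorphic to the set of projection valued local
cocycles of some $E_0$-semigroup if and only if it is a distributive lattice.
\end{thm}

\begin{proof}
The one point lattice occurs by Theorem~\ref{generic}. Any other finite
distributive lattice is the lattice of lower sets of a nonempty finite ordered
set. In the last proof take $a_k(i,j)=1$ if $j\le i$ in that set, and
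$a_k(i,j)=0$ otherwise. The zero set of a $\{0,\infty\}$ valued trace is then a
lower set independent of $k$, and every lower set occurs.

Conversely, suppose $\alpha$ has only finitely many projection valued local
cocycles. Let $P<P'$ be two of them with none in between. By
Theorem~\ref{nogaps} some $C$ between them is not a projection, and then $C^-=P$
and $C^+=P'$. If $Q\le P'$ is another, then $s\mapsto C^{is}QC^{-is}$ is a
continuous path in a finite set, so it is constant. Thus $Q$ commutes with $C$,
and hence with $P$.

We show by induction on $P'$ that any $Q,R\le P'$ commute. This is clear if
$Q=P'$. Otherwise choose $P$ maximal with $Q\le P<P'$. Then $P$ commutes with
$R$, and $Q$ commutes with $PR\le P$ by induction. So $QR=QPR=PRQ=RQ$.

The meet of $Q$ and $R$ is therefore $QR$. Their join is the increasing limit of
$\bigotimes_i(q_{s_i}\vee r_{s_i})$ as the dyadic partition $t=\sum_is_i$ is
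refined. Multiplication by a third commuting projection cocycle distributes over
each factor, so the lattice is distributive.
\end{proof}

\section{The totally ordered case}

We now take every $K_k=\mathbb C$, so that the $\Phi_k$ are generating functions
$g_k$. Each $g_k$ is an increasing homeomorphism of $[0,1]$ with
$g_k(p)\le p^2$. The positive elements of $\mathcal T$ are the sequences
\[
p_0(r)=r,\qquad p_k(r)=g_k^{-1}(p_{k-1}(r))\qquad(0\le r\le1),
\]
and $p_k(r)\ge r^{2^{-k}}$. Put $\delta_k(r)=1-p_k(r)$.

\begin{lem}\label{ratios}
Suppose $F\subset[0,1]$ is closed and contains $0$ and $1$. Then polynomial
generating functions $g_k$ can be chosen so that, for $0<r<r'<1$, the sequence
$\delta_k(r)/\delta_k(r')$ is bounded if $[r,r']$ misses $F$, and unbounded if
$(r,r')$ meets $F$.
\end{lem}

\begin{proof}
We first describe one step. Given $0=a_0<\dots<a_N=1$ and an integer $M\ge2$, put
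\[
m_i=M^{N+1-i},\qquad g(z)=\sum_{i=1}^N(a_i-a_{i-1})z^{m_i},\qquad
h(\delta)=1-g(1-\delta).
\]
For $x>0$ we have $h(x/m_i)\to a_i-(a_i-a_{i-1})e^{-x}$ as $M\to\infty$. Hence
$m_ih^{-1}(v)$ tends to $0$ if $v\le a_{i-1}$, to $\infty$ if $v\ge a_i$, and to
$\log\frac{a_i-a_{i-1}}{a_i-v}$ in between. For $0\le v'<v\le1$ this has two
consequences.
\begin{enumerate}[(a)]
\item If $[v',v]$ contains one of the $a_i$, then $h^{-1}(v')/h^{-1}(v)\to0$. To
see this, multiply both terms by $m_i$, where $a_{i-1}\le v'<a_i$.
\item If $v'>0$, $\epsilon<1$, $a_{i-1}\le\epsilon v'$ and $v\le\epsilon a_i$,
then $\lim h^{-1}(v)/h^{-1}(v')\le(1-\epsilon)^{-2}v/v'$. This follows from
$\frac{v-a}{b-a}\le\log\frac{b-a}{b-v}\le\frac{v-a}{b-v}$ for $a<v<b$.
\end{enumerate}

Enumerate as $[r_j,r'_j]$ the nondegenerate closed subintervals of
$[0,1]\setminus F$ with rational end points, if there are any. Let $(x_j,y_j)$ be
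the component containing $[r_j,r'_j]$. Choose increasing finite sets
$F_k\subset F$ with dense union, such that $F_k$ contains $0$, $1$ and the points
$x_j,y_j$ for $j\le k$. Let $A_k$ consist of $F_k$, the points $r_j,r'_j$ for
$j\le k$, and the first $k$ rationals in $[0,1]$.

At step $k$ take for the $a_i$ the points of $\delta_{k-1}(F_k)$ and let $g_k=g$,
so that $\delta_k=h^{-1}\circ\delta_{k-1}$. Choose $M$ so large that
\begin{gather}
\delta_k(r')\le2^{-k}\delta_k(r)\quad\text{if $r<r'$ lie in $A_k$ and $[r,r']$
meets $F_k$,}\label{apart}\\
\frac{\delta_k(r_j)}{\delta_k(r'_j)}\le(1-2^{1-k})^{-3}\,
\frac{\delta_{k-1}(r_j)}{\delta_{k-1}(r'_j)}\quad\text{for }1\le j<k.\label{together}
\end{gather}
The first is possible by (a). For the second, $\delta_{k-1}(y_j)$ and
$\delta_{k-1}(x_j)$ are consecutive among the $a_i$. Applying \eqref{apart} at
step $k-1$ to $[x_j,r_j]$ and $[r'_j,y_j]$ gives the hypothesis of (b) with
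$\epsilon=2^{1-k}$.

If $[r,r']$ misses $F$, it lies in some $[r_j,r'_j]$, and \eqref{together} bounds
the ratios. If $(r,r')$ meets $F$, it contains a rational interval that meets
$F_k$ for large $k$, and \eqref{apart} shows that the ratios are unbounded.
\end{proof}

We can now show that the list in Theorem~\ref{structure} is exact. The case
$\Sigma(\alpha)=\{I\}$ occurs in type~III by Theorem~\ref{generic}.

\begin{thm}\label{list}
Suppose $F\subset[0,1]$ is closed and contains $0$ and $1$. Then there are
$q$-pure $E_0$-semigroups $\alpha$ of type~II$_0$ and of type~III with
$\Sigma(\alpha)\cong\Sigma_F$. There is also a $q$-pure $E_0$-semigroup of
type~III with $\Sigma(\alpha)\cong\Sigma_F\setminus\{0\}$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{inverse} to the $g_k$ of Lemma~\ref{ratios}, and write
$C^{[r]}$ for the cocycle of the sequence $(p_k(r))$. Then $r\mapsto C^{[r]}$ is
an order isomorphism of $[0,1]$ onto $\Sigma(\alpha)$, so $\alpha$ is $q$-pure.
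Let $F'$ be the closed set of $r$ for which $C^{[r]}$ is a projection. We show
that $F'=F$.

Let $0<r<r'<1$. For a positive integer $n$ we have $(C^{[r']})^n=C^{[r'']}$, where
\begin{equation}\label{powers}
p_j(r'')=\lim_k\Phi_{jk}(p_k(r')^n)\ge p_j(r')^n .
\end{equation}
The inequality is Jensen's. It follows that $(C^{[r']})^n\le C^{[r]}$ if and only
if $p_k(r')^n\le p_k(r)$ for all $k$. On $[r,1)$ the function $-\log p$ is
comparable to $1-p$. So such an $n$ exists exactly when
$\delta_k(r)/\delta_k(r')$ is bounded. By Theorem~\ref{structure}, it exists
exactly when $[r,r']$ misses $F'$. Since both sets are closed, Lemma~\ref{ratios}
gives $F'=F$. The last assertion of Theorem~\ref{inverse} gives an example of
type~III.

To remove the least element we move the vacuum at every step. Let $\beta$ be a
model over $\mathbb C$, and compose its unitary with the Weyl operator
$\mathcal W(f_n)$, where $f_n(s)=e^{-s/n}$. Since
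$\|f_n-f_n(\cdot+t)\|_2\to0$, the new models converge to $\beta$ in $\cE$. Their
cocycles $\Gamma(z)$ converge, uniformly in $z$, to the cocycles
$\mathcal W(1_{(0,t)})^*\Gamma_t(z)\mathcal W(1_{(0,t)})$ of $\beta$. These have
$T=z$ and character $\theta_z(t)=e^{t(z-1)}$.

Repeat the construction in the proof of Theorem~\ref{inverse} in the space $\cE$,
following each use of Theorem~\ref{substitution} by such a change with $n$ large.
We obtain models $\beta^k\to\alpha$ such that \eqref{near} holds for $\alpha$, and
in place of \eqref{step}
\begin{equation}\label{step2}
d\big(\Gamma^{k+1}(z),\theta_z\Gamma^k(g_{k+1}(z))\big)\le\eta_k\qquad(|z|\le1).
\end{equation}
Let $\Omega_k$ be the vacuum vector of $\beta^k$. This time we choose $\eta_k$, by
compactness, so that $d(C,\chi\Gamma^k(z))\le2\eta_k$ and $|\chi(1)|\ge1/(k+1)$
force each of the numbers
\begin{equation}\label{three}
\begin{gathered}
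|(\Omega_k,C_1\Omega_k)-\chi(1)|,\qquad
\Big|\Phi_{jk}\Big(\frac{\iota_k^*C_1\iota_k}{(\Omega_k,C_1\Omega_k)}\Big)
-\Phi_{jk}(z)\Big|,\\
|(\Gamma^k_t(z)e_i,(C_t-\chi(t)\Gamma^k_t(z))e_i)|
\end{gathered}
\end{equation}
to be less than $1/(k+1)$, for $i,j\le k$ and $t\in\{t_1,\dots,t_k\}$.

For $r>0$ we have $\sum_k\delta_k(r)<\infty$, so the characters
$\psi_k=\prod_{i>k}\theta_{p_i(r)}$ tend to $1$. By \eqref{step2} the sequence
$\psi_k\Gamma^k(p_k(r))$ converges to some $C^{[r]}\in\Loc(\alpha)$, and its $k$th
term is within $2\eta_k$ of the limit. Thus $C^{[r]}=\lim_k\Gamma^k(p_k(r))$ is
positive and increases with $r$. The three estimates \eqref{three} show in turn
that $C^{[r]}$ has norm one, that it determines $r$, and that the convergence is
strong.

Conversely, let $C\in\Sigma(\alpha)$. By \eqref{near} it is the limit of a
sequence $\chi^{(k)}\Gamma^k(z^{(k)})$. Iterate \eqref{step2} and pass to a
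subsequence. This gives numbers $z_j=\lim_k\Phi_{jk}(z^{(k)})$ and characters
$\chi_j$ with
\[
z_{j-1}=g_j(z_j),\qquad\chi_{j-1}=\theta_{z_j}\chi_j,\qquad
d(C,\chi_j\Gamma^j(z_j))\le2\eta_j .
\]
Since $C\ne0$, the $\chi_j$ are nonzero, and $|\chi_j(1)|$ increases with $j$.
Since $C$ is positive, the second estimate in \eqref{three} gives $z_j\ge0$. So
$z_j=p_j(r)$ for some $r$. We have $r>0$, because
$0<|\chi_0(1)|\le\exp\sum_{j\ge1}(z_j-1)$. Hence $C$ is a multiple of $C^{[r]}$,
and as both are positive of norm one they are equal.

Therefore $r\mapsto C^{[r]}$ is an order isomorphism of $(0,1]$ onto
$\Sigma(\alpha)$. The last paragraph, applied to
$(C^{[r']})^n=\lim_k\Gamma^k(p_k(r')^n)$, gives \eqref{powers} again. As before,
the projections correspond to $F\setminus\{0\}$. Since $\Sigma(\alpha)$ has no
least element, $\alpha$ is of type~III by Theorem~\ref{structure}.
\end{proof}

To sum up, $q$-purity is generic both among all $E_0$-semigroups and among unital
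$CP$-flows over an infinite dimensional space, and Theorems \ref{structure} and
\ref{list} determine the possible subordinates of a $q$-pure $E_0$-semigroup
completely. These results give the range of the invariant $\Sigma(\alpha)$. They
do not decide when two $q$-pure $E_0$-semigroups with the same invariant are
cocycle conjugate.

\end{document}
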